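\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{palatino}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\O{\mathcal{O}}
\def\T{\mathcal{T}_M}
\def\H{\mathcal{H}}
\def\S{\mathcal{S}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\d{\partial}

\begin{document}
\title[Existence of flat and bi-flat structures]{Existence and non-existence of flat and bi-flat structures on F-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a generically semisimple F-manifold whose analytic spectrum is smooth in codimension two carries a flat structure near a point if and only if the spectrum is $\Q$-Gorenstein there. The existence part holds under a weaker genericity condition. It gives bi-flat structures on quasi-homogeneous germs, and flat invariant metrics when the tangent algebra is a Frobenius algebra. The converse part gives a polynomial four-dimensional F-manifold with Euler vector field and no flat structure, and shows that the (TE)-structures conjectured by David and Hertling need not exist. We also construct a generically semisimple F-manifold with Euler vector field whose tangent algebras are all Frobenius algebras and which underlies no Dubrovin-Frobenius manifold.
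\end{abstract}
\tableofcontents

\section{Introduction}
Flat F-manifolds were introduced by Manin \cite{Man}, who removed the metric from the definition of a Dubrovin-Frobenius manifold. Bi-flat F-manifolds, introduced by Arsie and Lorenzoni \cite{AL13}, have a second flat structure whose unit is the Euler vector field. They occur on orbit spaces of complex reflection groups \cite{KMS,AL17,AL26}, are related to Painlev\'e equations \cite{Lor,AL19}, and produce integrable hierarchies and generalised bi-Hamiltonian structures \cite{ABLR,LW}. In \cite{AL24} a bi-flat structure is encoded in a differential bicomplex and in a flat family of Gauss-Manin connections. The criteria given there start from an F-manifold with a connection $\nabla$ and decide whether $\nabla$ is bi-flat. They leave open whether a given F-manifold has such a connection at all.

The problem of enriching an F-manifold with a flat structure is as old as F-manifolds themselves \cite{HM,Her}. It is trivial at semisimple points, so it concerns the caustic. A generically semisimple F-manifold $M$ is determined by a Lagrangian subvariety $L\subset T^*M$, its analytic spectrum. When $L$ is smooth, $M$ is locally a product of base spaces of semiuniversal unfoldings of hypersurface singularities, and each factor has a Dubrovin-Frobenius structure by the work of K.~Saito and M.~Saito \cite{KSai,MSai}. For singular $L$ there are many examples, such as the orbit spaces above, and the three-dimensional classification \cite{BH} shows how varied the germs are. David and Hertling \cite{DH} divided the construction of a Dubrovin-Frobenius structure into steps, the first being the choice of a (TE)-structure over $M$. They formulated an existence and uniqueness conjecture for this step on generically semisimple germs with Euler vector field, and proved it in dimension two.

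We regard a flat structure as a quantization of the structure sheaf of $L$. We first construct it outside a subset of codimension two, and then ask whether it extends. We show that:
\begin{itemize}
\item if $L$ is smooth in codimension two, then $M$ has a flat structure near a point \emph{if and only if} $L$ is $\Q$-Gorenstein there (Theorems \ref{existence} and \ref{converse});
\item existence holds more generally when $M$ is \emph{tame}, a condition on the tangent algebras in codimension at most two. The structure is holomorphic, and it can be chosen bi-flat on quasi-homogeneous germs. If the tangent algebra is a Frobenius algebra, it can be chosen to come from an invariant metric (Theorem \ref{frobenius});
\item existence fails in general. There is a polynomial four-dimensional F-manifold with positive weights and no flat structure, and there are F-manifolds with Euler vector field and no (TE)-structure of the required rank (Theorem \ref{counter});
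\item without tameness, even Frobenius tangent algebras do not suffice. There is a six-dimensional germ with Euler vector field and Frobenius tangent algebras which has no bi-flat structure, hence no Dubrovin-Frobenius structure (Theorem \ref{gorenstein}).
\end{itemize}

Several ideas come from earlier work. The role of a square root of the canonical bundle in quantizing a smooth Lagrangian is well known \cite{DS,BGKP}, and Theorem \ref{obstruction} is a form of it adapted to F-manifolds. Extension across codimension three is the subject of Kashiwara and Vilonen \cite{KV}; we need only an easy case, where the lattice is locally free. Our use of Hamiltonian vector fields in codimension two is close in spirit to Sevenheck and van Straten \cite{SvS}. The passage from a bundle with connection to flat coordinates follows Malgrange and Barannikov \cite{Mal,Bar}, and our examples are built with Givental's versal Lagrangian maps \cite{Giv}.

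In Section 2 we collect background on F-manifolds and their spectra. In Section 3 we derive the obstruction and give the first counterexamples. In Section 4 we prove the existence theorem and its converse, and treat the case of Dubrovin-Frobenius manifolds. Section 5 contains the six-dimensional example.

We work with complex manifolds, and $n=\dim M$. We denote by $\O_M$ and $\T$ the structure sheaf and the tangent sheaf. A metric is a non-degenerate holomorphic symmetric bilinear form. All F-manifolds below are generically semisimple.

\section{F-manifolds and their spectra}
\begin{definition}
An \emph{F-manifold} is a manifold $M$ with a commutative associative $\O_M$-bilinear product $\circ$ on $\T$, with unit $e$, such that
\[\mathcal L_{X\circ Y}(\circ)=X\circ\mathcal L_Y(\circ)+Y\circ\mathcal L_X(\circ).\]
An \emph{Euler vector field} is a vector field $E$ with $\mathcal L_E(\circ)=\circ$.
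\end{definition}
On the semisimple locus $M_{ss}$ there are local canonical coordinates $u_1,\dots,u_n$, in which the $\d/\d u_i$ are the idempotents and an Euler vector field is $\sum u_i\,\d/\d u_i$. The complement of $M_{ss}$ is the \emph{caustic}.

\begin{definition}
A \emph{flat structure} is a connection $\nabla$ on $\T$ such that $\nabla e=0$ and $\nabla+z^{-1}\circ$ is flat and torsionless for all $z\ne0$. It is \emph{bi-flat} if $\nabla\nabla E=0$ for an Euler vector field $E$. A \emph{Dubrovin-Frobenius structure} is a bi-flat structure with a parallel metric $\eta$ which is invariant, $\eta(X\circ Y,W)=\eta(X,Y\circ W)$, and is an eigenvector of $\mathcal L_E$.
\end{definition}
For the equivalence with the definition of bi-flat structures by two connections see \cite{AL17,AL24}.

The kernel $\mathcal I$ of the multiplication map $\mathrm{Sym}\,\T\to\T$ defines the \emph{spectrum} $L\subset T^*M$. The projection $\pi:L\to M$ is finite and flat, and $\pi_*\O_L=\T$. We identify sheaves on $L$ with their direct images. The variety $L$ is reduced, and over $M_{ss}$ it is the union of the graphs of the $du_i$. So it is Lagrangian, and each $f\in\mathcal I$ defines a derivation $X_f=\{f,\cdot\}$ of $\O_L$.

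The $\T$-module $\Omega^1_M$ is the relative dualizing sheaf $\omega$ of $L$. Its local generators $\epsilon$ correspond to invariant metrics $\eta(X,Y)=\epsilon(X\circ Y)$. Thus $\omega$ is invertible over $t$ exactly when $T_tM$ is a Frobenius algebra. On the smooth locus $L_{reg}$ we have $\omega=K_L\otimes\pi^*K_M^{-1}=\O(\mathrm{Ram})$, where $\mathrm{Ram}$ is the ramification divisor of $\pi$.

We use three results from \cite[Theorems 2.11, 4.7, 5.6]{Her}.
\begin{enumerate}
\item The decomposition of $T_tM$ into local algebras extends to a unique decomposition of the germ $(M,t)$ into a product of irreducible germs.
\item The irreducible germs of dimension two are the germs $I_2(m)$, $m\ge3$, given by $e=\d_1$ and $\d_2\circ\d_2=t_2^{m-2}\d_1$. Their canonical coordinates are $u_\pm=t_1\pm\frac2mt_2^{m/2}$. The germ of dimension one is denoted by $A_1$.
\item An irreducible germ with smooth spectrum is the base of a semiuniversal unfolding of an isolated hypersurface singularity.
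\end{enumerate}

\begin{definition}\label{tame}
$M$ is \emph{tame} if
\begin{itemize}
\item[(a)] outside an analytic subset $Z$ of codimension at least two, $T_tM$ has at least $n-1$ local factors;
\item[(b)] outside an analytic subset of codimension at least three, every local factor of $T_tM$ is generated by one element.
\end{itemize}
The spectrum of a tame F-manifold is \emph{$\Q$-Gorenstein} at $o\in M$ if, over some neighbourhood of $o$, a positive power of $\omega$ is trivial on the locus where $\omega$ is invertible.
\end{definition}
Outside $Z$ every germ is $A_1^n$ or $I_2(m)\times A_1^{n-2}$. If $T_oM$ is a Frobenius algebra, the last condition holds with the first power of $\omega$.

\begin{remark}\label{smoothtame}
In the base of a semiuniversal unfolding, the generic point of the caustic has type $I_2(3)\times A_1^{n-2}$, and critical points of corank at least two occur in codimension three. Hence, by (1) and (3), if $L$ is normal then (a) holds with $m=3$. If $L$ is smooth in codimension two, then $M$ is tame.
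\end{remark}

\begin{definition}
A (formal) \emph{(T)-structure} over $M$ is a locally free $\O_M[[z]]$-module $\H$ of rank $n$ with a $\C[[z]]$-linear map $D:\H\to\Omega^1_M\otimes\H$ such that
\[D(fh)=z\,df\otimes h+fDh,\qquad D^2=0,\]
and such that the operators $D_X$ make $\H/z\H$ a unital module over $(\T,\circ)$.
\end{definition}
In a frame, $D=z\,d+A$ with $A=\sum z^kA_k$ and $z\,dA+A\wedge A=0$. A flat structure gives the (T)-structure $\H=\T[[z]]$, $D=z\nabla+\circ$, with $\H/z\H=\O_L$. A (TE)-structure in the sense of \cite{DH} also has a connection in the direction of $z$. Forgetting it and completing along $z=0$ gives a (T)-structure.

Our examples come from the following construction, which goes back to \cite{Giv}.

\begin{lemma}\label{unfold}
Let $L_0\subset T^*\C^k=\{(q,p)\}$ be a reduced Lagrangian germ at the origin, finite and flat over $\C^k$, on which $p\,dq=du$ with $u\in\O_{L_0}$. Suppose that $\O_{L_0}/(q)$ has a basis $1,p_1,\dots,p_k,\phi_1,\dots,\phi_m$, where the $\phi_j$ are monomials in $p$. Map $L=L_0\times\C^{m+1}$ to $M=\{(t_0,\tilde q,t_1,\dots,t_m)\}$ by $\tilde q=q-\sum_j t_j\,\d\phi_j/\d p$, and put
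\[F=t_0+u+\sum_jt_j\Big(\phi_j-p\cdot\frac{\d\phi_j}{\d p}\Big).\]
Then $M$ is an irreducible germ of F-manifold with Euler vector field. Its spectrum is $L$, and the branches of $F$ are canonical coordinates.
\end{lemma}
\begin{proof}
Differentiation gives $dF=dt_0+p\,d\tilde q+\sum\phi_j\,dt_j$. The map $L\to M$ has the same fibre over the origin as $L_0\to\C^k$. Since $L$ is Cohen-Macaulay, the map is finite and flat. By Nakayama's lemma, $X\mapsto X(F)$ is an isomorphism $\T\to\pi_*\O_L$, and we transport the product along it. Where $\pi$ is unramified, the $n$ branches $u_i$ of $F$ are therefore coordinates, and the $\d/\d u_i$ are the idempotents. So the F-manifold identity holds on a dense set, hence everywhere. The vector field corresponding to $F$ is $\sum u_i\,\d/\d u_i$.
\end{proof}
If $L_0$ is a cone, we can take $u=\frac12p\cdot q$. The Euler vector field is then linear and diagonal, with weight $1$ for $t_0$, weight $\frac12$ for $\tilde q$, and weight $1-\frac12\deg\phi_j$ for $t_j$.

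\section{An obstruction associated with the canonical class}
The first order term of a (T)-structure defines a connection on $L$ with poles along the ramification divisor. Its residue gives a necessary condition.

\begin{theorem}\label{obstruction}
Suppose that $L$ is normal. Let $\H$ be a (T)-structure such that $\mathcal N=\H/z\H$ is invertible on $L_{reg}$. Then $\mathcal N^2\otimes\omega^{-1}$ has a flat holomorphic connection on $L_{reg}$. In particular, if $M$ has a flat structure, then $c_1(\omega)=0$ in $H^2(L_{reg},\C)$.
\end{theorem}
\begin{proof}
Over $M_{ss}$ take a frame of $\H$ in which $A_0=\mathrm{diag}(du_i)$, and put $\theta_i=(A_1)_{ii}$. A change of frame $G_0+zG_1+\cdots$ with $G_0$ diagonal adds $d\log(G_0)_{ii}$ to $\theta_i$. So the $\theta_i$ define a connection $\theta$ on $\mathcal N$ over $M_{ss}$. The coefficient of $z$ in $z\,dA+A\wedge A=0$ gives $(du_i-du_j)\wedge(A_1)_{ij}=0$. Hence $(A_1)_{ij}$ and $(A_1)_{ji}$ are proportional for $i\ne j$. The diagonal part of the coefficient of $z^2$ now gives $d\theta_i=0$.

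By Remark \ref{smoothtame}, a generic point of the caustic has type $I_2(3)\times A_1^{n-2}$. On the unramified sheets $\theta$ is holomorphic, since the corresponding idempotents are. The ramified sheet has coordinates $t_1,x,t_3,\dots,t_n$, with $x^2=t_2$. Let $\nu$ generate $\mathcal N$ on this sheet, and use a frame of $\H$ whose first two elements reduce to $\nu$ and $x\nu$. The eigenvector and eigencovector of $A_0$ belonging to the sheet are
\[v=\tfrac12(1,x^{-1},0,\dots,0)^T,\qquad v^*=(1,x,0,\dots,0).\]
The matrix $A_1$ is holomorphic on $M$, and $dt_2=2x\,dx$. Therefore
\[\theta=v^*(dv+A_1v)=-\frac{dx}{2x}+\frac1x\sum_{j\ne2}\beta_j\,dt_j+\text{(holomorphic)},\]
with holomorphic $\beta_j$. Since $d\theta=0$, the $\beta_j$ vanish on $x=0$. So $\theta$ is logarithmic with residue $-\frac12$, and the induced connection on $\mathcal N^2(-\mathrm{Ram})$ is holomorphic. This holds outside a subset of codimension two in $L_{reg}$, hence on $L_{reg}$ by Hartogs' theorem.
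\end{proof}

We apply this to the following family. For $k\ge3$ let $L_k$ be the set of pairs of collinear vectors $(x,y)\in\C^k\times\C^k$ with $x\cdot x=x\cdot y=y\cdot y=0$. It is the cone over the Segre variety
\[\Lambda_k=\P^1\times Q^{k-2}\subset\P^{2k-1},\]
where $Q^{k-2}$ is a smooth quadric. This homogeneous variety spans $\P^{2k-1}$, has degree $2k-2$, and is arithmetically Cohen-Macaulay \cite{Ram}. Writing $x=\lambda y$, we see that $L_k$ is Lagrangian for $\sum dy_i\wedge dx_i$.

Fix distinct numbers $a_1,\dots,a_k$ and put $p_i=y_i$, $q_i=x_i-a_iy_i$. If $q=0$ and $y\ne0$, then $y$ is an isotropic eigenvector of $\mathrm{diag}(a_i)$, which is impossible. So $L_k$ is finite and flat over the space of $q$. Lemma \ref{unfold} gives a quasi-homogeneous F-manifold $M_k$ of dimension $2k-2$. On $t_1=\dots=t_m=0$ its canonical coordinates are the critical values of the rational function
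\[\lambda\mapsto t_0+\frac12\sum_{i=1}^k\frac{q_i^2}{\lambda-a_i}.\]

\begin{theorem}\label{counter}
If $k\ne4$, the germ of $M_k$ at the origin has no flat structure. If $k\ge5$ is odd, it has no (T)-structure, and hence no (TE)-structure of rank $\dim M_k$.
\end{theorem}
\begin{proof}
The spectrum $L_k\times\C^{k-2}$ is irreducible and normal. For any (T)-structure, $\H/z\H$ is a maximal Cohen-Macaulay module of rank one, so it is invertible on the smooth locus. We restrict Theorem \ref{obstruction} to a small punctured neighbourhood of the vertex of $L_k$. By the Gysin sequence its second integral cohomology group is $H^2(\Lambda_k,\Z)/\Z h$, where $h$ is the hyperplane class. The class $c_1(\omega)$ is the image of the canonical class $K$ of $\Lambda_k$.

For $k=3$ we have $\Lambda_3=\P^1\times\P^1$, $h=(1,2)$ and $K=(-2,-2)$. The quotient is $\Z$ and $c_1(\omega)=\pm2$. For $k\ge5$ we have $h=(1,1)$ and $K=(-2,2-k)$. The quotient is $\Z$ and $c_1(\omega)=\pm(k-4)$. This class is non-zero, and for odd $k$ it is not divisible by two.
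\end{proof}

\begin{remark}
The case $k=3$ can be checked by hand. Here $M_3=\C^4$, with $e=\d/\d t_0$, $\d_i=\d/\d q_i$ and $E=t_0e+\frac12\sum q_i\d_i$. For $\{i,j,l\}=\{1,2,3\}$ the equations of $L_3$ give
\begin{align*}
\d_i\circ\d_j&=\frac{q_j\d_i-q_i\d_j}{a_i-a_j},\\
\d_i\circ\d_i&=-\frac{(q\cdot q)\,e+\sum_r(2a_r-a_j-a_l)q_r\d_r}{(a_i-a_j)(a_i-a_l)}.
\end{align*}
For a flat structure the tensor $\nabla(\circ)$ is symmetric. Let $c^r_{ij}$ be the structure functions, and let $\gamma$ be the $e$-component of $\nabla_{\d_1}\d_1$ at the origin. The $\d_j$-component of $(\nabla_{\d_j}\circ)(\d_1,\d_1)=(\nabla_{\d_1}\circ)(\d_j,\d_1)$ at the origin reads
\[-\gamma=\d_jc^j_{11}-\d_1c^j_{j1}=\frac1{a_1-a_l},\qquad\{j,l\}=\{2,3\}.\]
The two choices of $j$ contradict each other. So no connection on $M_3$, flat or not, makes $\nabla(\circ)$ symmetric.
\end{remark}

\section{Existence of flat and bi-flat structures}
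We call an irreducible germ $(M,o)$ \emph{quasi-homogeneous} if it has an Euler vector field $E=\sum d_at^a\d_a$, with $d_a\in\Q$, in some coordinates centred at $o$. The $d_a$ may be zero or negative.

\begin{theorem}\label{existence}
Let $M$ be tame, with spectrum $\Q$-Gorenstein at $o$. Then $M$ has a holomorphic flat structure near $o$. If $(M,o)$ is quasi-homogeneous, this structure can be chosen bi-flat.
\end{theorem}

The proof uses four lemmas. We shrink $M$ to a coordinate polydisc centred at $o$ and fix a generator of $\omega^N$ over $M\setminus Z$, with $Z$ as in Definition \ref{tame}. A series $\sum a_kz^k$ with holomorphic coefficients is called \emph{Gevrey} if, locally, $|a_k|\le C^{k+1}k!$ for some $C$. A frame of a (T)-structure with $\H/z\H=\T$ is called \emph{adapted} if it reduces to the coordinate frame modulo $z$.

\begin{lemma}\label{glue}
There is a (T)-structure $\H$ on $M\setminus Z$ with $\H/z\H=\T$. It has an atlas of adapted frames whose transition matrices and connection matrices are Gevrey.
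\end{lemma}
\begin{proof}
The local $N$-th roots of the generator of $\omega^N$ are invariant metrics $\eta$. Any two of them differ by a locally constant function on $L$. On $M_{ss}$ let $\S=\T[[z]]$, and define
\[Df_i=du_i\otimes f_i,\]
where the $f_i$ are the idempotents, normalized to have length one for $\eta$. This does not depend on the choice of $\eta$.

Near a point of the caustic outside $Z$ we have $M=I_2(m)\times A_1^{n-2}$. Let $\nabla^0$ be the Levi-Civita connection of the flat invariant metric $\eta^0=2dt_1dt_2+\sum_{j\ge3}du_j^2$. It is a flat structure, so $\mathcal M=\T[[z]]$ with $D=z\nabla^0+\circ$ is a (T)-structure. Put $w=u_+-u_-$. In the $\eta^0$-normalized idempotent frame of the block $I_2(m)$,
\[D=z\,d+\mathrm{diag}(du_+,du_-)+z\beta\,d\log w,\]
where $\beta$ is a constant skew-symmetric matrix. Let $\Pi=\mathrm{diag}(1,0)$. A series $R=\sum R_k(z/w)^k$, with constant $R_k$ and $R_0=1$, intertwines $D$ with $z\,d+\mathrm{diag}(du_\pm)$ if and only if
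\begin{equation}\label{Rrec}
[\Pi,R_{k+1}]=R_k(k+\beta).
\end{equation}
This is the usual $R$-matrix of \cite{Dub,Giv01}. The off-diagonal part of \eqref{Rrec} determines the off-diagonal part of $R_{k+1}$. The diagonal part of the next equation then determines its diagonal. So $R$ exists, is unique, and satisfies $\|R_{k+1}\|\le C(k+1)\|R_k\|$. Hence it is Gevrey. The series $(R(-z)^T)^{-1}$ solves the same problem, so
\begin{equation}\label{Rorth}
R(z)^TR(-z)=1.
\end{equation}
We extend $R$ by the identity on the factors $A_1$.

Locally there is an invertible section $g$ of $\T$ with $\eta^0(X,Y)=\eta(g\circ X,g\circ Y)$. The map $gR$ is an isomorphism $\mathcal M\to\S$ over $M_{ss}$, and we use it to extend $\S$ across the caustic. Modulo $z$ it is multiplication by $g$, which identifies $\mathcal M/z\mathcal M$ with $\T$ on the caustic as well.

This extension is independent of the choices. The decomposition of $M$ is unique, and $w$ is determined up to sign by its vanishing on the caustic. So $t_2$ is unique up to a constant factor, and $\nabla^0$ and $R$ are canonical. The section $g$ is unique up to a constant factor on each block. Such factors commute with $R$ and are automorphisms of $\mathcal M$. Hence the local extensions glue. The atlas consists of the frames $(\d_a)$ of $\S$ and $(g^{-1}\circ\d_a)$ of $\mathcal M$.
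\end{proof}

\begin{lemma}\label{extend}
$\H$ has an adapted frame on all of $M\setminus Z$. Consequently it extends to a free (T)-structure on $M$.
\end{lemma}
\begin{proof}
Let $j:M\setminus Z\to M$ be the inclusion. It suffices to show that every adapted frame of $\H/z^k\H$ on $M\setminus Z$ lifts to $\H/z^{k+1}\H$. The connection matrix in the limiting frame then extends to $M$ by Hartogs' theorem.

Suppose such a frame is given. Then $j_*(\H/z^k\H)$ is free over $\O_M[z]/z^k$, and its quotient by $z$ is $\O_L$. The exact sequence
\begin{equation}\label{ses}
0\to\O_L\xrightarrow{z^k}\H/z^{k+1}\H\to\H/z^k\H\to0
\end{equation}
has a connecting morphism $j_*(\H/z^k\H)\to R^1j_*\O_L$. This morphism commutes with $\O_M$, with $z$ and with the $D_X$, and $z$ acts by zero on its target. So it factors through an $\O_L$-linear map $\delta:\O_L\to R^1j_*\O_L$. Put $\xi=\delta(1)$.

We claim that $X_f\xi=0$ for all $f\in\mathcal I$. Let $\hat f$ be obtained from $f$ by substituting $D_{\d_a}$ for the fibre coordinates $p_a$. Then $\hat f\H\subset z\H$. So $z^{-1}\hat f$ is an operator on $\H$ which commutes with $z$, and it acts on \eqref{ses}. On $\O_L$ it acts as $X_f+c$, where the function $c$ extends across $Z$ by Hartogs' theorem. Therefore $(X_f+c)\xi=\delta(c)=c\xi$, as claimed.

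Let $Z'$ be the union of the singular locus of $Z$, the components of $Z$ of codimension at least three, and the exceptional set in Definition \ref{tame}(b). We show that $\xi$ vanishes at every $t\in Z\setminus Z'$. Write $Z=\{w_1=w_2=0\}$ near $t$, and fix $x\in\pi^{-1}(t)$. The fibre $\pi^{-1}(t)$ has embedding dimension at most one at $x$. Hence the vectors $\pi_*X_f(x)=\pm\d f/\d p\,(x)$, $f\in\mathcal I$, span a subspace of $T_tM$ of dimension at least $n-1$. One of them is not tangent to $Z$, and we may assume that $X_fw_1$ is a unit at $x$.

The flow of $Y=X_f/(X_fw_1)$ splits $L$ near $x$ as $L'\times\Delta$, where $L'=\{w_1=0\}$, $\Delta$ is a disc with coordinate $w_1$, and $Y=\d/\d w_1$. The complement of $\pi^{-1}(Z)$ is covered by the two Stein sets
\[L'\times(\Delta\setminus0),\qquad (L'\setminus\{w_2=0\})\times\Delta.\]
So $\xi$ is represented at $x$ by a Laurent series $\varphi=\sum_{i<0}c_iw_1^i$ on their intersection. Since $Y\varphi$ is a coboundary and contains only negative powers of $w_1$, it extends to the first set. It has no term in $w_1^{-1}$, so its termwise primitive $\varphi$ extends too. Thus $\xi=0$ at $x$.

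It follows that the direct image of \eqref{ses} is exact on $M\setminus Z'$. As $Z'$ has codimension at least three, $H^1(M\setminus Z',\O_M)=0$ \cite{Sch}. Hence the frame lifts.
\end{proof}

\begin{lemma}\label{gevrey}
Near $o$, the extension of $\H$ has an adapted frame with the following property. The connection $D$, and every first order operator or pairing on $\H$ with Gevrey matrices in the atlas, has a Gevrey matrix in this frame.
\end{lemma}
\begin{proof}
We may assume $o\in Z$. Choose coordinates $w$ such that $o$ is isolated in $Z\cap\{w_3=\dots=w_n=0\}$. Let $\Delta$ be a small disc, $\Delta_0\subset\Delta$ an outer annulus, and $\Delta'$ a much smaller polydisc of dimension $n-2$. Then the closures of
\[U_1=\Delta_0\times\Delta\times\Delta',\qquad U_2=\Delta\times\Delta_0\times\Delta'\]
do not meet $Z$.

The series with $\sum|a_k|\rho^k/k!<\infty$ form a local Banach algebra $\mathcal B_\rho$. For small $\rho$, the transition matrices of the atlas on $U_1\cup U_2$ are holomorphic maps to the Banach Lie group of matrices over $\mathcal B_\rho$ with constant term $1$. This group is contractible. On a Stein manifold, a topologically trivial holomorphic principal bundle with Banach structure group is holomorphically trivial \cite{Bun}. So there are adapted frames on $U_1$ and on $U_2$ related to the atlas by Gevrey matrices. Let $g=1+\sum g^{(k)}z^k$ be the transition matrix between them.

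We look for $h_i=1+\sum h_i^{(k)}z^k$ on $U_i$ with $h_1=gh_2$, that is
\[h_1^{(k)}-h_2^{(k)}=r^{(k)}:=\sum_{l=1}^kg^{(l)}h_2^{(k-l)}.\]
Shrink all radii slightly and use the submultiplicative norm
\[\Big\|\sum c_\alpha w^\alpha\Big\|=\sum|c_\alpha|\sup_{U_1\cap U_2}|w^\alpha|.\]
By Cauchy's estimates $g$ is Gevrey for this norm. Any solution up to order $k-1$ defines a frame of $\H/z^k\H$ on $U_1\cup U_2$, and this frame lifts because $\H$ is free. Hence $r^{(k)}$ has no Laurent term with negative exponents in both $w_1$ and $w_2$. Let $h_1^{(k)}$ be the sum of its terms with non-negative exponent of $w_2$, and let $-h_2^{(k)}$ be the rest. Then $\|h_i^{(k)}\|\le\|r^{(k)}\|$. If $\rho$ is so small that $\sum\|g^{(l)}\|\rho^l/l!\le\frac12$, induction on the partial sums gives
\[\sum_k\|h_i^{(k)}\|\rho^k/k!\le2.\]

We have obtained a frame on $U_1\cup U_2$ in which all the matrices in question are Gevrey. By Hartogs' theorem the frame and these matrices extend to $\Delta^2\times\Delta'$. By the maximum principle the bounds persist.
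\end{proof}

\begin{lemma}\label{normal}
Let $A=\sum z^kA_k$ be a Gevrey matrix of one-forms near $0\in\C^n$, with $z\,dA+A\wedge A=0$. There is a unique $G=1+\sum_{k\ge1}G_kz^k$, where the $G_k$ are formal power series vanishing at $0$, such that
\[G^{-1}(z\,dG+AG)=A_0+zB\]
with $B$ independent of $z$. Moreover, $B$ is convergent.
\end{lemma}
\begin{proof}
The equation is equivalent to $B=A_1+[A_0,G_1]$ together with
\begin{equation}\label{Grec}
dG_k=[G_{k+1},A_0]+G_kB-\sum_{l=1}^{k+1}A_lG_{k+1-l},\qquad k\ge1,
\end{equation}
where $G_0=1$. Let $\iota$ be contraction with the radial vector field $\varrho$. The contraction of \eqref{Grec} determines the $G_k$ uniquely, degree by degree in $t$. For this $G$, the matrix $A'=G^{-1}(z\,dG+AG)$ satisfies $\iota A'_k=0$ for $k\ge2$. Contracting $z\,dA'+A'\wedge A'=0$ gives
\[\mathcal L_\varrho A'_k+[\iota A_0,A'_{k+1}]+[\iota B,A'_k]=0,\qquad k\ge2.\]
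Since $\iota A_0$ and $\iota B$ vanish at $0$, induction on the degree in $t$ shows that $A'_k=0$ for all $k\ge2$.

For convergence restrict to a line $t=r\tau$, with $|\tau|\le1$. For a matrix power series $X$ in $r$, let $|X|$ be the series of the norms of its coefficients. We write $\ll$ for coefficientwise majorization. Since $A$ is Gevrey, there is a convergent series $a(r,\zeta)$, independent of $\tau$, with
\[|A_0(\tau)|+\sum_{l\ge1}|A_l(\tau)|\frac{\zeta^{l-1}}{(l-1)!}\ll a.\]
Put $y=\sum_{k\ge1}|G_k|\zeta^k/k!$. Then $|B(\tau)|\ll a+2a\,\d_\zeta y$. Using $i!\,l!\le(i+l)!$ in the last term of \eqref{Grec}, we get
\[\d_ry\ll2a(1+y)(1+\d_\zeta y),\qquad y|_{r=0}=0.\]
So $y$ is majorized by the solution of the corresponding equation, which converges by the Cauchy-Kovalevskaya theorem. This bound is uniform in $\tau$. Hence $G_1$ and $B$ converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
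Apply Lemma \ref{normal} in the frame of Lemma \ref{gevrey}. The matrix $A_0$ is the product $\circ$ in the coordinate frame. So $\nabla'=d+B$ is a holomorphic connection on $\T$ such that $\nabla'+z^{-1}\circ$ is flat for all $z$. Let $W$ be the $\nabla'$-parallel vector field with $W(o)=e$, and put
\[\nabla_XY=W^{-1}\circ\nabla'_X(W\circ Y).\]
Then $\nabla e=0$, and $\nabla+z^{-1}\circ$ is flat, being conjugate to $\nabla'+z^{-1}\circ$. The coefficient of $z^{-1}$ in its curvature, applied to $e$, is the torsion of $\nabla$. Thus $\nabla$ is a flat structure.

Now let $(M,o)$ be quasi-homogeneous. The flow of $\sqrt{-1}\,E$ is an action of the circle, and we give $z$ weight one. The sections of $\omega^N$ over the complement of $Z$ form a free module of rank one over the local ring of $L$. By averaging we can choose its generator homogeneous. The circle then acts on $\S$, and $D$ has weight one. Since the construction in Lemma \ref{glue} is independent of the remaining choices, the action preserves $\H$ and its extension to $M$.

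The generator $\mathcal L_E+z\d_z$ of the action has Gevrey matrices in the atlas. So on the restriction of $\H$ to $o$ it equals $z\d_z+V(z)$, with $V=\sum V_lz^l$ Gevrey. By averaging, this restriction has an adapted basis of eigenvectors. The coefficients of an eigenvector $h=\sum h_kz^k$ satisfy $\|h_k\|\le\sum_{l\ge1}\|V_l\|\,\|h_{k-l}\|$ for large $k$, so $h$ is Gevrey. We may therefore assume that the frame of Lemma \ref{gevrey} is homogeneous at $o$. By the uniqueness in Lemma \ref{normal}, the normalized frame is homogeneous everywhere. Hence $\nabla'$ is invariant and $W$ is homogeneous. So the flow of $E$ preserves $\nabla$, which means that $\nabla\nabla E=0$.
\end{proof}

When the singular locus of the spectrum is small, the hypothesis on $\omega$ is also necessary.

\begin{theorem}\label{converse}
Suppose that $L$ is smooth in codimension two. Then $M$ has a flat structure near $o$ if and only if $L$ is $\Q$-Gorenstein at $o$. For a quasi-homogeneous germ, this is also equivalent to the existence of a bi-flat structure.
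\end{theorem}
\begin{proof}
By Remark \ref{smoothtame}, $M$ is tame, so one direction is Theorem \ref{existence}. Conversely, suppose that a small ball $U$ around $o$ has a flat structure. Let $Z'$ be the image of the singular locus of $L$, and let $L^\circ=\pi^{-1}(U\setminus Z')$. The variety $L$ is Cohen-Macaulay and hence normal. By Theorem \ref{obstruction}, $c_1(\omega)$ vanishes in $H^2(L^\circ,\C)$. The homology of $L^\circ$ is finitely generated, so $c_1(\omega^N)=0$ in $H^2(L^\circ,\Z)$ for some $N\ge1$. Moreover $H^1(L^\circ,\O_L)=H^1(U\setminus Z',\T)=0$ by \cite{Sch}. By the exponential sequence $\omega^N$ is trivial on $L^\circ$. By Hartogs' theorem it is then trivial wherever $\omega$ is invertible over $U$.
\end{proof}

\subsection{The case of Dubrovin-Frobenius manifolds}
An invariant metric can exist only if the tangent algebras are Frobenius algebras. On tame F-manifolds this is the only obstruction to a flat invariant metric.

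\begin{theorem}\label{frobenius}
A tame F-manifold has, near $o$, a flat structure with a parallel invariant metric if and only if $T_oM$ is a Frobenius algebra. If this holds and $(M,o)$ is quasi-homogeneous, then $(M,o)$ has a Dubrovin-Frobenius structure.
\end{theorem}
\begin{proof}
Suppose that $T_oM$ is a Frobenius algebra. We carry out the construction above with $N=1$, so that $\eta$ is an invariant metric near $o$. Extend $\eta$ to a pairing $P$ on $\S$ with $P(zh,h')=-P(h,zh')=zP(h,h')$, and extend $\eta^0$ to $\mathcal M$ in the same way. By \eqref{Rorth}, $gR$ is an isometry. So $P$ is a pairing on $\H$ with Gevrey matrices, and
\[z\,dP(h,h')=P(Dh,h')-P(h,Dh').\]
Its matrix $P=\sum P_kz^k$ satisfies $P(-z)^T=P(z)$. Multiplying the frame by the Gevrey matrix $(P_0^{-1}P)^{-1/2}$, evaluated at $o$ and at $-z$, we may assume that $P_k(o)=0$ for $k\ge1$. In the frame given by Lemma \ref{normal} we then have
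\[dP_k=A_0^TP_{k+1}-P_{k+1}A_0+B^TP_k+P_kB.\]
Induction on the degree in $t$ gives $P_k=0$ for all $k\ge1$. The equation for $k=0$ now says that $\nabla'\eta=0$. Hence the invariant metric $\eta(W\circ X,W\circ Y)$ is parallel for $\nabla$. In the quasi-homogeneous case $\eta$, the change of frame and $W$ are homogeneous, and so is this metric.
\end{proof}

\begin{remark}
Consider the subadjoint varieties
\[LG(3,6)\subset\P^{13},\quad G(3,6)\subset\P^{19},\quad \mathbb S_6\subset\P^{31},\quad E_7/P_7\subset\P^{55}.\]
They are Legendrian \cite{LM}, arithmetically Cohen-Macaulay \cite{Ram} and of Picard rank one, so the cones over them are Gorenstein with an isolated singularity. By a dimension count, a generic Lagrangian subspace meets such a cone only at the vertex. Lemma \ref{unfold} and Theorem \ref{frobenius} therefore give generically semisimple Dubrovin-Frobenius manifolds with singular spectrum. Their dimensions are the degrees $16$, $42$, $286$ and $13110$ of these varieties. The same argument applies to $\Lambda_4=(\P^1)^3$, so $k=4$ is a true exception in Theorem \ref{counter}.
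\end{remark}

\section{Frobenius tangent algebras without a bi-flat structure}
The tameness hypothesis in Theorem \ref{frobenius} cannot be dropped. An F-manifold can depend on an arbitrary function along its caustic, whereas a bi-flat structure forces that function to satisfy an algebraic differential equation.

\begin{theorem}\label{gorenstein}
There is an irreducible germ of generically semisimple F-manifold of dimension six, with Euler vector field, whose tangent algebras are complete intersections and which has no bi-flat structure. In particular it has no Dubrovin-Frobenius structure.
\end{theorem}
\begin{proof}
\emph{Construction.} Let $\psi(s)$ be holomorphic near $0$, with $\psi(0)=0$ and $\psi'(0)=1$, and suppose that it satisfies no algebraic differential equation. By H\"older's theorem \cite{Hol} we can take $\psi=(\Gamma(1+s)-1)/\Gamma'(1)$. The functions
\[x_1=0,\quad x_2=1,\quad x_3=-1,\quad x_4=2+s,\quad x_5=3+\psi(s)\]
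all solve
\[(x-b(s))\,\dot x=c(s)\,x(x^2-1)\]
for unique holomorphic $b$ and $c$. Indeed, $x_4$ and $x_5$ impose two independent linear equations on $(b,c)$, with solution $(\frac53,\frac1{18})$ at $s=0$. Let $x_6$ be the solution with $x_6(0)=4$. The functions $a_i=1/(x_i-b)$ are distinct at $s=0$ and solve the Abel equation
\[\dot a=h(a,s):=\dot b\,a^2-c\,(1+ba)\big((1+ba)^2-a^2\big).\]
The leading coefficient of the cubic $h$ is non-zero at $s=0$.

Let $L_0\subset T^*\C^2=\{(q,s,p,\sigma)\}$ be the union of the graphs of $d(\frac12a_i(s)q^2)$. On the $i$-th graph $p=a_iq$ and $\sigma=\frac12h(a_i,s)q^2$. The polynomials $1,a,a^2,h,ah,a^2h$ form a basis of the polynomials of degree at most five. So at the six points $a_i$ the function $h^2$ is a linear combination of them, with coefficients holomorphic in $s$. Consequently the following relations hold on $L_0$:
\begin{gather*}
q^3h(p/q,s)=2q\sigma,\\
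\sigma^2=c_0q^4+c_1q^3p+c_2q^2p^2+c_3q^2\sigma+c_4qp\sigma+c_5p^2\sigma,
\end{gather*}
where $c_l=c_l(s)$. They are homogeneous for $\deg q=\deg p=1$, $\deg\sigma=2$. Modulo $q$ they become $p^3=0$ and $\sigma^2=c_5p^2\sigma$. Hence the ring they define is spanned over $\O_{\C^2}$ by
\[1,\ p,\ \sigma,\ p^2,\ p\sigma,\ p^2\sigma.\]
These six functions are linearly independent on $L_0$ where $q\ne0$. So the two relations define $L_0$, which is therefore a complete intersection, finite and flat over $\C^2$. Moreover $p\,dq+\sigma\,ds=d(\frac12pq)$ on $L_0$.

Lemma \ref{unfold}, with $\phi_1=p^2$, $\phi_2=p\sigma$ and $\phi_3=p^2\sigma$, gives a six-dimensional germ $M$ with Euler vector field. Its tangent algebras are complete intersections. Its coordinates are $t_0,\dots,t_3$ and
\[\tilde q=q-2t_1p-t_2\sigma-2t_3p\sigma,\qquad \tilde s=s-t_2p-t_3p^2.\]
Each of the six components of the spectrum projects isomorphically onto $M$. So the canonical coordinates are holomorphic on $M$, and the formula for $F$ gives
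\begin{equation}\label{uexp}
u_i=t_0+\frac12\,\frac{a_i(\tilde s)}{1-2t_1a_i(\tilde s)}\,\tilde q^{\,2}+O(\tilde q^{\,3}).
\end{equation}
Let $\chi_j$ be the image of $u_j$ under the M\"obius transformation that sends $u_1,u_2,u_3$ to $0,1,-1$. On the hypersurface $\Sigma=\{\tilde q=0\}$, formula \eqref{uexp} gives
\begin{equation}\label{cross}
\chi_4|_\Sigma=2+\tilde s,\qquad\chi_5|_\Sigma=3+\psi(\tilde s).
\end{equation}

\emph{Non-existence.} Suppose that $\nabla$ is a bi-flat structure near the origin. The eigenvalues of multiplication by its Euler vector field are $u_i+\mathrm{const}$. The constants coincide because $T_0M$ is local, so we may take them to be zero. In canonical coordinates all Christoffel symbols of $\nabla$ are linear combinations of the functions $\Gamma^i_{ij}$, $i\ne j$. By \cite{Lor,AL19} these satisfy, for distinct $i,j,l$,
\begin{gather*}
\d_l\Gamma^i_{ij}=-\Gamma^i_{ij}\Gamma^i_{il}+\Gamma^i_{ij}\Gamma^j_{jl}+\Gamma^i_{il}\Gamma^l_{lj},\\
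\sum_r\d_r\Gamma^i_{ij}=0,\qquad\sum_ru_r\d_r\Gamma^i_{ij}=-\Gamma^i_{ij},
\end{gather*}
where $\d_r=\d/\d u_r$. The last two equations can be solved for $\d_i\Gamma^i_{ij}$ and $\d_j\Gamma^i_{ij}$.

Let $X_\alpha=\sum X^i_\alpha\d_i$ be a basis of parallel vector fields. The functions $u_i$, $\Gamma^i_{ij}$ and $X^i_\alpha$ generate over $\C$ a field $\mathbb K$ of meromorphic germs on $M$. It has finite transcendence degree and is stable under the $\d_i$, hence under parallel vector fields. Let $\mathbb K_\Sigma$ be the field of restrictions to $\Sigma$ of the elements of $\mathbb K$ with no pole along $\Sigma$. It also has finite transcendence degree. By \eqref{cross} it contains $\tilde s$ and $\psi(\tilde s)$.

Let $X$ and $Y$ be the parallel vector fields equal to $\d/\d\tilde q$ and $\d/\d\tilde s$ at the origin, and put $v=u_1-u_2$. By \eqref{uexp}, $v$ is $\tilde q^{\,2}$ times a unit. So
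\[T=Y-\frac{Y(v)}{X(v)}\,X\]
is holomorphic, is tangent to $\Sigma$, and satisfies $T(\tilde s)\ne0$ at the origin. It preserves $\mathbb K$, so it induces a derivation of $\mathbb K_\Sigma$. The derivation $T/T(\tilde s)$ sends $\psi^{(l)}(\tilde s)$ to $\psi^{(l+1)}(\tilde s)$. Hence all derivatives of $\psi$ lie in a field of finite transcendence degree, and $\psi$ satisfies an algebraic differential equation. This is a contradiction.
\end{proof}

\begin{remark}
Two questions are not settled here. First, for tame F-manifolds with non-normal spectrum we have proved only that the $\Q$-Gorenstein condition is sufficient. Second, for an Euler vector field that is not quasi-homogeneous, Theorems \ref{existence} and \ref{frobenius} give a flat structure but not a bi-flat one. The missing step is a Birkhoff problem at the single point $o$, together with the choice of a homogeneous primitive section. For smooth spectrum this step was carried out by M.~Saito using Hodge theory \cite{MSai}.
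\end{remark}

\end{document}
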